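\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Multi-phase models of 1d elastodynamics:\\
The non-local to local limit by a single energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Giesselmann's theorem that solutions of a non-local viscosity-capillarity model with non-convex energy converge to those of the local model. We split the stress into a globally Lipschitz part and a monotone part which vanishes on the range of the limit solution. When the error equation is tested with the sum of the velocity and displacement errors, the monotone part has a favorable sign. One application of Gronwall's lemma then gives the result, without any a priori estimate for the non-local solutions. The bound for the squared error improves from $O(\sqrt\eps)$ to $O(\eps^2)$.
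\end{abstract}

\section{Introduction}

An elastic bar which can take several phases has a non-convex energy density $W$, and its equations of motion are usually regularized by viscosity and capillarity. Capillarity may be described by a strain gradient \cite{AB82,Sle83} or by a convolution \cite{Roh05}. This note is about the passage from the second description to the first.

We work on the circle $S^1=\R/\mathbb Z$, in the setting of \cite{Gie}. The local model for the strain $u$ and the velocity $v$ is
\begin{equation}\label{eq:loc}
 u_t=v_x,\qquad v_t=\big(W'(u)+\mu v_x-\gamma u_{xx}\big)_x,
\end{equation}
with constants $\mu,\gamma>0$. Throughout, we assume that for some $\bar W>0$
\begin{equation}\label{ass:W}
 W\in C^3(\R,[0,\infty)),\qquad W''>-\bar W .
\end{equation}
No upper bound on the growth of $W$ is imposed. For $\eps>0$ the non-local model is
\begin{equation}\label{eq:non}
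 u^\eps_t=v^\eps_x,\qquad v^\eps_t=\big(W'(u^\eps)+\mu v^\eps_x-L_\eps u^\eps\big)_x,
 \qquad L_\eps w:=\frac{\phi_\eps*w-w}{\eps^2}.
\end{equation}
Here $\phi_\eps=\eps^{-1}\phi(\cdot/\eps)$, functions on $S^1$ are extended periodically, and
\begin{equation}\label{ass:phi}
 \phi\in C_0^\infty(\R,[0,\infty))\text{ is even},\quad \operatorname{supp}\phi\subset[-1,1],\quad
 \int\phi\dd s=1,\quad \int s^2\phi\dd s=2\gamma .
\end{equation}
Both systems start from the same data,
\begin{equation}\label{ic}
 u(0)=u^\eps(0)=u_0,\qquad v(0)=v^\eps(0)=v_0 .
\end{equation}

Giesselmann \cite[Theorem 3.5]{Gie} proved that the squared $L^\infty(0,T;L^2)$ distance between the two solutions is $O(\sqrt\eps)$. His proof has two halves. The first bounds $u^\eps$ in $L^\infty$ uniformly in $\eps$, so that $W'$ can be treated as a Lipschitz function. It rests on the energy balance, a uniform bound for the non-local surface energy and an $H^1$ estimate. The second half computes the rates of a relative entropy and of a modified one, estimates the difference of the two regularizations, and compares the surface terms with a non-negative quantity. Related limits are treated in \cite{ERV13,Gie14} for a lower order model of the bar, and in \cite{CH11,GLT17,CRW25} for compressible fluids.

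We dispense with the first half, and we replace the second by one multiplication of the error equation. The point is the following. Write $W'=G'+g$, where $g$ is globally Lipschitz and $G$ is convex and vanishes on an interval containing all values of $u$ and of $u+u_t$. Then the error $w=u^\eps-u$ satisfies, pointwise,
\[
 G'(u^\eps)\,(w_t+w)\ \ge\ G(u^\eps)_t ,
\]
however large $u^\eps$ may be. So we choose the multiplier whose space derivative is $w_t+w$. The viscous and capillary terms also have the right sign for this multiplier.

Several ingredients are borrowed. Absorbing a Lipschitz stress by the viscosity is the mechanism of \cite{Gie}, see also \cite{GP16}, and the quadratic part of our functional is a variant of the one used for continuous dependence in \cite[Lemma 3.10]{Gie}. Adding the displacement to the multiplier is a classical device for damped wave equations. Decompositions of a pressure into a monotone part and a compactly supported or Lipschitz part are used in relative energy estimates in \cite{Fei18,Cha18,CRW25}. Abels and Hurm \cite{AH23} combine an $L^2$ consistency estimate with an estimate of the difference for the Cahn--Hilliard equation. What we add is the adaptation of the splitting to $u+u_t$, which makes both growth conditions and uniform bounds unnecessary.

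Section \ref{sec:wp} fixes the notion of solution and, for completeness, shows that the solutions exist. Section \ref{sec:limit} contains the whole convergence proof. It applies to any pair of strong solutions and uses no estimate from Section \ref{sec:ex}.

\section{Well-posedness and properties of the non-local operator}\label{sec:wp}

\subsection{The non-local operator and strong solutions}

We write $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for the norm and the scalar product of $L^2=L^2(S^1)$. A subscript $m$ indicates functions of mean zero. Since $\phi$ is even and non-negative with integral one, convolution with $\phi_\eps$ is a symmetric contraction on $L^2$. Hence $L_\eps$ is bounded and symmetric, and
\begin{equation}\label{eq:F}
 F_\eps[w]:=-\tfrac12\ip{L_\eps w}{w}\ge0,\qquad \ddt F_\eps[w]=-\ip{L_\eps w}{w_t}
\end{equation}
for $w\in H^1(0,T;L^2)$.

Strong solutions satisfy the equations almost everywhere and have the regularity
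\begin{align}
 u&\in C^0([0,T];H^3_m), & v&\in C^0([0,T];H^2_m),\label{reg:loc}\\
 u^\eps&\in H^1(0,T;H^1_m), & v^\eps&\in L^2(0,T;H^2_m)\cap H^1(0,T;L^2_m).\label{reg:non}
\end{align}
The solutions considered in \cite{Gie} belong to these classes. By \eqref{eq:loc} and \eqref{reg:loc} we have $u_t\in C^0([0,T];H^1)$ and $v_t\in C^0([0,T];L^2)$. In particular $u$, $u_t$ and $u^\eps$ are continuous on $[0,T]\times S^1$.

\subsection{Existence}\label{sec:ex}

For $u_0\in H^3_m$, $v_0\in H^2_m$ and any $T,\mu,\gamma>0$, problem \eqref{eq:loc}, \eqref{ic} has a unique strong solution \cite{Gie14}. The corresponding fact for \eqref{eq:non} is \cite[Lemma 2.5]{Gie}. So as not to rely on that lemma, we give a proof. It uses a change of variables in the manner of Pego \cite{Peg87}, and a continuation estimate of the kind found in \cite{ERV13,Gie,AST24}, which we need only for fixed $\eps$.

\begin{lemma}[Existence for fixed $\eps$]\label{lem:ex}
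Let $u_0,v_0\in H^1_m$ and $T,\mu,\eps>0$. Then \eqref{eq:non}, \eqref{ic} has a unique strong solution.
\end{lemma}

\begin{proof}
We drop the superscript $\eps$ and use the unknowns $p=v-\mu u_x$ and $v$ in $L^2_m$. They determine $u\in H^1_m$, and \eqref{eq:non} is equivalent to
\[
 p_t=N,\qquad v_t-\mu v_{xx}=N,\qquad N:=W''(u)u_x-L_\eps u_x .
\]
As $W\in C^3$ and $H^1\subset C^0$, the map $(p,v)\mapsto N\in L^2_m$ is Lipschitz on bounded sets. The contraction principle gives a unique mild solution, which continues as long as $\|p\|+\|v\|$ stays bounded. It has the regularity \eqref{reg:non} on compact subintervals, by the $L^2$ theory of the heat equation. Put $D=\frac12\|p\|^2+\frac12\|v\|^2+2\int_{S^1} W(u)\dd x+2F_\eps[u]$. The last two terms together have time derivative $-2\ip{N}{v}$. Thus \eqref{ass:W} and \eqref{eq:F} give
\[
 D'=\ip{N}{p-v}-\mu\|v_x\|^2\le-\mu\ip{N}{u_x}\le\mu\bar W\|u_x\|^2=\frac{\bar W}{\mu}\|v-p\|^2\le\frac{4\bar W}{\mu}D,
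\]
which excludes blow-up.
\end{proof}

\section{The non-local to local limit}\label{sec:limit}

We need two elementary lemmas.

\begin{lemma}[Splitting of the stress]\label{lem:split}
Let $M\ge0$. There is a convex function $G\in C^1(\R,[0,\infty))$ such that $G=G'=0$ on $[-M,M]$ and $g:=W'-G'$ is Lipschitz on $\R$, with constant $K=\max\{\bar W,\max_{[-M,M]}|W''|\}$. Moreover,
\begin{equation}\label{eq:sign}
 G'(a)(a-b)\ge0\qquad\text{for all } a\in\R,\ |b|\le M .
\end{equation}
\end{lemma}

\begin{proof}
Define $G$ by $G(0)=G'(0)=0$, with $G''=0$ on $[-M,M]$ and $G''=W''+\bar W>0$ elsewhere. Then $g'=W''$ on $(-M,M)$ and $g'=-\bar W$ outside $[-M,M]$. Inequality \eqref{eq:sign} holds because $G'$ is non-decreasing and $G'(b)=0$.
\end{proof}

\begin{lemma}[Consistency]\label{lem:cons}
For all $\psi\in H^3$ and $\eps>0$ we have $\|L_\eps\psi-\gamma\psi_{xx}\|\le\frac{\gamma}{3}\,\eps\,\|\psi_{xxx}\|$.
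\end{lemma}

\begin{proof}
By Taylor's formula,
\[
 \psi(x+h)-\psi(x)=h\psi_x(x)+\frac{h^2}{2}\psi_{xx}(x)+\frac{h^3}{2}\int_0^1(1-\theta)^2\psi_{xxx}(x+\theta h)\dd\theta ,
\]
and the last term has $L^2$ norm at most $|h|^3\|\psi_{xxx}\|/6$. Take $h=\eps s$, multiply by $\eps^{-2}\phi(s)$ and integrate in $s$. The claim follows from $\int s\phi\dd s=0$ and $\int|s|^3\phi\dd s\le\int s^2\phi\dd s=2\gamma$.
\end{proof}

\begin{theorem}[Model convergence]\label{thm}
Let $u_0\in H^3_m$, $v_0\in H^2_m$ and $T,\mu,\gamma>0$, and assume \eqref{ass:W} and \eqref{ass:phi}. Then, for every $\eps>0$, the strong solutions of \eqref{eq:loc} and \eqref{eq:non} with initial data \eqref{ic} satisfy
\begin{equation}\label{eq:main}
 \|u^\eps-u\|_{L^\infty(0,T;L^2)}^2+\|v^\eps-v\|_{L^\infty(0,T;L^2)}^2\le C\eps^2,
\end{equation}
where $C$ depends only on $W,u_0,v_0,\mu,\gamma,T$. In particular, the left hand side is at most $C\sqrt\eps$ for $\eps\le1$, which is \cite[Theorem 3.5]{Gie}.
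\end{theorem}

\begin{proof}
Take $G,g,K$ from Lemma \ref{lem:split} with $M=\max_{[0,T]\times S^1}(|u|+|u_t|)$. These depend on the local solution but not on $\eps$. Set
\[
 w=u^\eps-u,\qquad z=v^\eps-v,\qquad r=L_\eps u-\gamma u_{xx},\qquad f=g(u^\eps)-g(u)-r .
\]
Since $G'(u)=0$, subtracting \eqref{eq:loc} from \eqref{eq:non} gives
\begin{equation}\label{eq:err}
 w_t=z_x,\qquad z_t=\big(G'(u^\eps)+\mu w_t-L_\eps w+f\big)_x,\qquad \|f\|\le K\|w\|+\|r\| .
\end{equation}

Let $y$ be the displacement error, that is, the primitive of $w$ in $x$ with mean zero. Then $\|y\|\le\|w\|$. Also $y_t=z$, as both functions have mean zero and the same space derivative. Our multiplier is $q=z+y$, for which
\[
 q_t=z_t+z,\qquad q_x=w_t+w,\qquad \|z\|\le\|q\|+\|w\| .
\]
Multiplying the equation for $z$ by $q$ and integrating by parts, we find
\begin{equation}\label{eq:id}
 \frac12\ddt\|q\|^2+\ip{G'(u^\eps)+\mu w_t-L_\eps w}{w_t+w}=\ip{z}{q}-\ip{f}{w_t+w}.
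\end{equation}
This step and the chain rules below are justified by \eqref{reg:loc} and \eqref{reg:non}.

Now $w_t+w=u^\eps_t+\big(u^\eps-(u+u_t)\big)$ and $|u+u_t|\le M$. So \eqref{eq:sign} yields the first of the following three relations, and \eqref{eq:F} yields the third:
\begin{align*}
 \ip{G'(u^\eps)}{w_t+w}&\ge\ddt\int_{S^1}G(u^\eps)\dd x,\\
 \ip{\mu w_t}{w_t+w}&=\frac\mu2\ddt\|w\|^2+\mu\|w_t\|^2,\\
 \ip{-L_\eps w}{w_t+w}&=\ddt F_\eps[w]+2F_\eps[w]\ge\ddt F_\eps[w].
\end{align*}
Accordingly we define
\[
 E=\frac12\|q\|^2+\frac\mu2\|w\|^2+F_\eps[w]+\int_{S^1}G(u^\eps)\dd x .
\]
All four terms are non-negative, so $\|q\|^2+\|w\|^2+\|z\|^2\le c_0E$ with $c_0=c_0(\mu)$. Inserting the three relations in \eqref{eq:id} and using $|\ip{f}{w_t}|\le\mu\|w_t\|^2+\|f\|^2/(4\mu)$, we obtain
\[
 E'\le\|z\|\,\|q\|+\|f\|\,\|w\|+\frac1{4\mu}\|f\|^2\le c_1\big(E+\|r\|^2\big),\qquad c_1=c_1(\mu,K).
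\]
Finally $E(0)=0$, because the initial data agree and $|u_0|\le M$. By Gronwall's lemma,
\begin{equation}\label{eq:stab}
 \|w(t)\|^2+\|z(t)\|^2\le c_0c_1e^{c_1T}\int_0^T\|L_\eps u-\gamma u_{xx}\|^2\dd s\qquad\text{for } 0\le t\le T .
\end{equation}
Lemma \ref{lem:cons} bounds the integral by $\frac19\gamma^2\eps^2\|u_{xxx}\|_{L^2(0,T;L^2)}^2$, and \eqref{eq:main} follows.
\end{proof}

\begin{remark}[What the proof uses]
The derivation of \eqref{eq:stab} uses only that $L_\eps$ is bounded, symmetric and non-positive on $L^2$, and that $W\in C^2$ with $W''\ge-\bar W$. The constants do not involve $\phi$ or any norm of $(u^\eps,v^\eps)$. As in \cite{Gie}, they degenerate when $\mu\to0$ and grow with $T$.
\end{remark}

\begin{remark}[Convergence rate]
With a little more work, $\eps^2$ in \eqref{eq:main} can be replaced by $\eps^4$ under the same hypotheses. Since $\int s^3\phi\dd s=0$, one more term in Taylor's formula gives $\|L_\eps\psi-\gamma\psi_{xx}\|\le\frac{\gamma}{12}\eps^2\|\psi_{xxxx}\|$. By \eqref{eq:stab} it therefore suffices to show that $u\in L^2(0,T;H^4)$.

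Let $a,b,h$ be the $n$-th Fourier partial sums of $u_{xx}$, $v_{xx}$ and $W'(u)_{xx}$. By \eqref{reg:loc} and $W\in C^3$, the norm $\|h\|$ is bounded uniformly in $n$ and $t$. From $a_t=b_x$ and $b_t=(h+\mu b_x-\gamma a_{xx})_x$ we get
\[
 \ddt\Big(\frac12\|b-\mu a_x\|^2+\frac12\|b\|^2+\gamma\|a_x\|^2\Big)+\mu\|b_x\|^2+\mu\gamma\|a_{xx}\|^2=\ip{h}{\mu a_{xx}-2b_x}.
\]
At $t=0$ the bracket is controlled by $\|u_0\|_{H^3}^2+\|v_0\|_{H^2}^2$. Young's inequality then bounds $a_{xx}$ in $L^2(0,T;L^2)$ uniformly in $n$, as required.
\end{remark}

\end{document}
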